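# The uniform estimate for the quaternionic Calabi problem by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Alesker–Shelukhin $C^0$ estimate for the quaternionic Monge–Ampère equation by examining a maximum point of one explicit function on $M\times M$. The proof uses no integral estimate and no result from the theory of elliptic equations. With small changes it applies to every compact hyperhermitian manifold and gives a bound that is linear in the supremum of the right-hand side.

## 1. Introduction

Let $(M^{4n},I,J,K,g)$ be a compact connected hyperhermitian manifold without boundary. Let $\Omega$ be its fundamental $(2,0)$-form with respect to $I$, and let $\partial_J=J^{-1}\bar\partial J$. The metric is *HKT* if $\partial\Omega=0$. The *Obata connection* $\nabla$ is the torsion-free connection that preserves $I,J,K$. We consider real solutions $\phi\in C^2(M)$ of

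$$
(\Omega+\partial\partial_J\phi)^n=f\,\Omega^n,\qquad f>0,\qquad \max_M\phi=0. \tag{1}
$$

The following is the main theorem of Alesker and Shelukhin [AS13].

**Theorem 1.** *Suppose that $g$ is HKT and the Obata connection is flat. Then every solution of (1) satisfies $\|\phi\|_{L^\infty}\le C$, where $C$ depends only on $(M,I,J,K,\Omega)$ and $\|f\|_{L^\infty}$.*

### Previous proofs

Alesker and Verbitsky [AV] introduced equation (1). They proved the estimate by Moser iteration when $(M,I)$ has a holomorphic volume form. Theorem 1 has been proved in the following ways.

* The original proof [AS13] obtains an $L^1$ bound from a quaternionic Gauduchon theorem and a Green function. It then applies the Alexandrov–Bakelman–Pucci (ABP) inequality, following Błocki [B]. Flatness was removed in [AS17].
* Sroka [S20] gave a simpler proof for all HKT manifolds. It uses a Cherrier-type inequality, Moser iteration, and the $L^1$ bound of [AS13].
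* Sroka [S24] treated all hyperhermitian manifolds, with $C$ depending on $f$ only through $\|f\|_{L^q}$, for any $q>2$. This is the strongest form of the estimate that I know. The proof uses auxiliary complex Monge–Ampère equations and the $L^1$ bound.
* The shortest proof I know is that of Gentili and Vezzoni [GV, §2], which follows Székelyhidi [Sz]; see also [GZ]. It covers a general class of equations on hyperhermitian manifolds. It applies the Krylov–Safonov weak Harnack inequality along chains of balls, then a version of the ABP inequality, and then two inequalities comparing real, complex and quaternionic determinants.

Each of these proofs first bounds an integral of $\phi$ and then upgrades this to a pointwise bound, quoting analytic theorems at both stages. A pluripotential approach, for locally flat manifolds with trivial canonical bundle, is developed in [GTV].

### What is new

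Our proof has neither stage. Let $d$ be the Riemannian distance and $R$ the diameter of $M$. We show that, for small $\delta$, the function

$$
(p,q)\longmapsto e^{-R/\delta}\phi(p)-\phi(q)+\delta\,e^{-d(p,q)/\delta}
$$

can attain its maximum only where $p=q$. The estimate follows in one line. The tools are the second derivative test, Taylor's formula, the existence of minimizing geodesics, and the smoothness of $d^2$ near the diagonal.

Section 2 fixes notation, and Section 3 is the whole proof of Theorem 1. Sections 4 and 5 are not needed for Theorem 1. They show that the same argument gives more.

**Theorem 2.** *On any compact connected hyperhermitian manifold, every solution of (1) satisfies*

$$
\|\phi\|_{L^\infty}\le C\,\|f\|_{L^\infty},
$$

*where $C$ depends only on $(M,I,J,K,g)$.*

The existence of some bound in this generality is known [S24, GV]. I have not seen the linear dependence stated before; the proof in [AS13] gives $C(1+\|f\|_{L^\infty}^4)$. We do not recover the $L^q$ dependence of [S20, S24].

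### Sources of the ideas

Doubling the variables, and moving the two points in equal or opposite directions, is the method of Ishii and Lions [IL]; see also Andrews [A]. The exponential barrier is E. Hopf's, and the way around the cut locus is Calabi's [C]. A lower bound on all eigenvalues, together with the equation, bounds the largest one; this observation also underlies [Sz].

Related devices have recently been used for a modulus of continuity once the $C^0$ bound is known [CL], and for second derivative estimates [HLT]. The point here is that giving $\phi(p)$ and $\phi(q)$ very unequal weights produces the $C^0$ bound itself.

## 2. Notation

From now on, $C$ and $c$ denote positive constants that depend only on $(M,I,J,K,g)$ and may change from line to line. Put $F=\|f\|_{L^\infty}$.

### The equation in real terms

As in [AS13], the structures $I,J,K$ act on tangent vectors from the right, and $\Omega(v,vJ)=g(v,v)$. For a symmetric bilinear form $Q$, write $Q(v)=Q(v,v)$ and

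$$
\langle Q\rangle(v)=\tfrac14\sum_{L}Q(vL).
$$

Here and below, $L$ runs over $\{1,I,J,K\}$. The quadratic form $g_\phi(v)=(\Omega+\partial\partial_J\phi)(v,vJ)$ is given by the standard formula

$$
g_\phi=g+\langle\nabla^2\phi\rangle. \tag{2}
$$

To check this, note that $\partial\partial_J\phi=\sum\phi_{i\bar j}\,dz^i\wedge J^{-1}d\bar z^j$ in $I$-holomorphic coordinates. Thus $\partial\partial_J\phi(v,vJ)=h(v)+h(vJ)$, where $h(v)=\sum\phi_{i\bar j}v^i\bar v^j$. Since $\nabla$ is torsion-free and preserves $I$, we have $4h(v)=\nabla^2\phi(v)+\nabla^2\phi(vI)$, and (2) follows.

The form $g_\phi$ is invariant under $I,J,K$. Each tangent space therefore splits into $n$ quaternionic lines, orthogonal for both $g$ and $g_\phi$, with $g_\phi=\lambda_i g$ on the $i$-th line. Equation (1) says that

$$
\lambda_1\cdots\lambda_n=f. \tag{3}
$$

At a minimum point of $\phi$, every $\lambda_i$ is at least $1$, so $F\ge1$. By (3), no eigenvalue vanishes anywhere. Since $M$ is connected, they are all positive. Taking the trace in (2), we obtain

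$$
g_\phi>0,\qquad \Delta\phi>-4n,\qquad\text{where }\Delta=\operatorname{tr}_g\nabla^2. \tag{4}
$$

### The distance function

Cover $M$ by finitely many coordinate balls $U$, each relatively compact in a larger chart. Take them so small that $d^2$ is smooth near $\overline U\times\overline U$. In these balls, $|\cdot|$ denotes the Euclidean norm, which is uniformly comparable to the norm of $g$.

If $\nabla$ is flat, we use affine coordinates. Then $I,J,K$ are constant and $\nabla^2$ is the ordinary Hessian.

Fix $r_0>0$, smaller than the injectivity radius, such that any two points at distance at most $r_0$ lie in a common ball $U$. We record two consequences of the smoothness of $d^2$.

First, $d^2$ and its first derivatives vanish on the diagonal. By Taylor's formula,

$$
d(p,q)^2=G_{p,q}(p-q)\qquad(p,q\in\overline U), \tag{5}
$$

where the quadratic form $G_{p,q}$ depends smoothly on $(p,q)$.

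Second, let $z\in M$ and $\rho=d(\cdot,z)$. Where $0<\rho\le r_0$, the gradient of $\rho$ has unit length, and $2\rho\Delta\rho+2=\Delta(\rho^2)\le C$. So there is a constant $A>0$, independent of $z$, such that

$$
\Delta\rho\le A/\rho\qquad\text{where }0<\rho\le r_0. \tag{6}
$$

## 3. Proof of Theorem 1

Let $\delta=c_0/F$, where $c_0>0$ is a sufficiently small constant depending only on $(M,I,J,K,g)$. Note that $\delta\le c_0$. Put $\theta=e^{-R/\delta}$ and $\psi(s)=\delta e^{-s/\delta}$, and define

$$
\Phi(p,q)=\theta\phi(p)-\phi(q)+\psi\big(d(p,q)\big).
$$

Let $(x,y)$ be a maximum point of $\Phi$ on $M\times M$, and let $r=d(x,y)$.

It suffices to show that $r=0$. Indeed, let $m=\|\phi\|_{L^\infty}$, and choose $p,q$ with $\phi(p)=0$ and $\phi(q)=-m$. If $x=y$, then

$$
m\le\Phi(p,q)\le\Phi(x,x)\le(1-\theta)m+\psi(0),\qquad\text{so}\qquad m\le\psi(0)/\theta. \tag{7}
$$

The right side equals $\delta e^{R/\delta}$, which is a bound of the required kind. We now exclude $r>0$.

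**Case 1: $r>2A\delta$.** We may assume that $2A\delta\le r_0$. Let $z$ be the point at distance $2A\delta$ from $x$ on a minimizing geodesic from $x$ to $y$, and let $\rho=d(\cdot,z)$. Then $d(p,y)\le\rho(p)+d(z,y)$, with equality at $p=x$. Since $\psi$ is decreasing, the function

$$
p\longmapsto\theta\phi(p)+\psi\big(\rho(p)+d(z,y)\big) \tag{8}
$$

has a maximum at $x$. It is $C^2$ near $x$. Apply $\Delta$ and use (4), (6) and $r\le R$:

$$
0\ \ge\ \theta\Delta\phi(x)+e^{-r/\delta}\Big(\frac1\delta-\Delta\rho(x)\Big)\ \ge\ \theta\Big(-4n+\frac1{2\delta}\Big).
$$

This is false for $\delta<1/(8n)$.

**Case 2: $0<r\le2A\delta$.** Work in an affine ball $U$ containing $x$ and $y$. Write $x-y=r\xi$, so that $|\xi|\le C$. Near $(x,y)$, put $a(p,q)=G_{p,q}(\xi)^{1/2}$. By (5),

$$
d(p,q)=s\,a(p,q)\qquad\text{whenever }p-q=s\xi,\ s>0.
$$

In particular $a(x,y)=1$, so the first and second derivatives of $a$ at $(x,y)$ are bounded by $C$.

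Consider the quadratic form $B=\nabla^2\phi|_y-\theta\,\nabla^2\phi|_x$ on $\mathbb R^{4n}$. For any vector $v$ and either sign, the function $t\mapsto\Phi(x+tv,y\pm tv)$ has a maximum at $t=0$. The second derivative test gives

$$
B(v)\ge\psi''(r)\,\ell'(0)^2+\psi'(r)\,\ell''(0),\qquad\text{where }\ell(t)=d(x+tv,y\pm tv).
$$

*Move the points in parallel.* With the plus sign, $\ell(t)=r\,a(x+tv,y+tv)$, so $|\ell''(0)|\le Cr|v|^2$. Since $\psi''\ge0$,

$$
B(v)\ge-Cr\,|\psi'(r)|\,|v|^2\qquad\text{for all }v. \tag{9}
$$

*Move the points apart.* With the minus sign and $v=\xi$, we have $\ell(t)=(r+2t)\,a(x+t\xi,y-t\xi)$. Thus $\ell'(0)\ge2-Cr\ge1$ and $|\ell''(0)|\le C$. Hence

$$
B(\xi)\ge\psi''(r)-C|\psi'(r)|. \tag{10}
$$

Since $I,J,K$ are constant in $U$, formula (2) gives

$$
g_\phi|_y=\theta\,g_\phi|_x+\big(g|_y-\theta\,g|_x\big)+\langle B\rangle\ \ge\ \tfrac34\,g|_y+\langle B\rangle. \tag{11}
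$$

The inequality holds because $g_\phi|_x>0$ and $\theta$ is small. Evaluate (11) on an arbitrary vector using (9), and on $\xi$ using both (9) and (10). The smallest and largest eigenvalues of $g_\phi$ at $y$ then satisfy

$$
\lambda_{\min}\ge\tfrac34-Cr|\psi'(r)|,\qquad\lambda_{\max}\ge c\,\psi''(r)-C|\psi'(r)|. \tag{12}
$$

Here $r\le2A\delta$, $|\psi'(r)|\le1$ and $\psi''(r)\ge e^{-2A}/\delta$. For small $\delta$ we get $\lambda_{\min}\ge\frac12$ and $\lambda_{\max}\ge c/\delta$, with $c$ independent of $c_0$. By (3),

$$
F\ge f(y)\ge2^{1-n}\,\frac{c}{\delta}=2^{1-n}\,\frac{c}{c_0}\,F.
$$

This is false for small $c_0$. Hence $r=0$, and Theorem 1 follows from (7). $\qquad\blacksquare$

## 4. Removing flatness

The HKT condition was never used, and flatness was used only to derive (12). The next lemma therefore extends the proof to all compact connected hyperhermitian manifolds.

**Lemma 3.** *Let $\nabla$ be not necessarily flat. Define $\Phi$ using any decreasing convex $C^2$ function $\psi$ and any $\theta\in(0,c]$. If $\Phi$ has a maximum at $(x,y)$ and $0<r=d(x,y)\le c$, then (12) holds at $y$, with constants independent of $\psi$ and $\theta$.*

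*Proof.* Work in a coordinate ball containing $x$ and $y$, and write $x-y=r\xi$ as before. For $v\in\mathbb R^{4n}$ and $L\in\{1,I,J,K\}$, put $v_x=vL|_x$, $v_y=vL|_y$ and

$$
B_L(v)=\nabla^2\phi|_y(v_y)-\theta\,\nabla^2\phi|_x(v_x).
$$

Then (11) holds with $\frac14\sum_LB_L$ in place of $\langle B\rangle$. It is therefore enough to prove (9) for each $B_L$, and (10) for $B_1$.

In coordinates, $\nabla^2\phi(v)=D^2\phi(v)-D\phi\cdot\Gamma(v)$, where $\Gamma(v)^k=\sum\Gamma^k_{ij}v^iv^j$. We treat the two terms separately.

*Second-order terms.* Write $v_x-v_y=rw$, where $|w|\le C|v|$. Move the points along $(p_t,q_t)=(x+tv_x,\,y+tv_y)$. By (5), their distance is

$$
\ell(t)=r\,G_{p_t,q_t}(\xi+tw)^{1/2}.
$$

So again $|\ell''(0)|\le Cr|v|^2$, and the second derivative test gives (9) for the $D^2\phi$ part of $B_L$. The proof of (10) applies unchanged to the $D^2\phi$ part of $B_1$.

*First-order terms.* Apply the first derivative test to $\Phi$ along $(x,y+tv)$ and along $(x+tv,y+tv)$. In the second case the distance is $r\,a(x+tv,y+tv)$. We obtain

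$$
|D\phi(y)|\le C|\psi'(r)|,\qquad|D\phi(y)-\theta D\phi(x)|\le Cr|\psi'(r)|.
$$

Also $|\Gamma_y(v_y)-\Gamma_x(v_x)|\le Cr|v|^2$. Hence

$$
\big|D\phi(y)\cdot\Gamma_y(v_y)-\theta D\phi(x)\cdot\Gamma_x(v_x)\big|\le Cr|\psi'(r)|\,|v|^2.
$$

This error only changes the constants in (9) and (10). $\qquad\blacksquare$

## 5. Proof of Theorem 2

We sharpen Case 1 by taking the trace over a single quaternionic line, and then choose $\psi$ to match.

Let $\psi$ be any decreasing $C^2$ function and let $\theta>0$. Suppose that $\Phi$ has a maximum at $(x,y)$ with $r=d(x,y)>0$. Take $z$ at distance $\min(r,r_0)$ from $x$ on a minimizing geodesic to $y$. Let $\rho=d(\cdot,z)$, and let $\nu$ be the unit gradient of $\rho$ at $x$.

The form $\nabla^2(\rho^2/2)=d\rho\otimes d\rho+\rho\nabla^2\rho$ depends smoothly on the point and on $z$, and it equals $g$ at $z$. It is therefore $g+O(\rho)$, uniformly in $z$. The vectors $\nu,\nu I,\nu J,\nu K$ are orthonormal, so at $x$

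$$
\sum_L\nabla^2\rho(\nu L)\le\frac3{\rho(x)}+C\le\frac3r+b,
$$

where $b>0$ depends only on $(M,I,J,K,g)$. By (2) and (4), we also have $\sum_L\nabla^2\phi(\nu L)>-4$.

The function (8) has a maximum at $x$. Summing its Hessian over the four vectors $\nu L$ gives

$$
\psi''(r)-\Big(\frac3r+b\Big)|\psi'(r)|<4\theta. \tag{13}
$$

Now let $\eta(t)=4-3t$ for $0\le t\le1$, and $\eta(t)=t^{-3}$ for $t\ge1$. This function is positive, decreasing and $C^1$, with $\int_0^\infty\eta=3$. For $0<\varepsilon\le1$ and small $\delta<R$, set

$$
\psi(s)=\frac\varepsilon\delta\int_s^\infty\eta(t/\delta)\,e^{-(b+1)t}\,dt,\qquad
\theta=\frac{|\psi'(R)|}{4}=\frac{\varepsilon\delta^2e^{-(b+1)R}}{4R^3}.
$$

Then $\psi$ is positive, decreasing, convex and $C^2$, and $\psi(0)\le3\varepsilon$.

If $r\ge\delta$, then $\psi''(r)=(3/r+b+1)|\psi'(r)|$. So (13) says that $|\psi'(r)|<|\psi'(R)|$. This is false because $r\le R$.

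If $0<r<\delta$ and $\delta$ is small, then Lemma 3 applies, and

$$
|\psi'(r)|\le\frac{4\varepsilon}{\delta},\qquad\psi''(r)\ge\frac{3\varepsilon}{\delta^2}e^{-(b+1)\delta}\ge\frac{\varepsilon}{\delta^2}.
$$

In particular $r|\psi'(r)|\le4\varepsilon$. Fix $\varepsilon$, depending only on $(M,I,J,K,g)$, so small that (12) gives $\lambda_{\min}\ge\frac12$. For small $\delta$, (12) also gives $\lambda_{\max}\ge c/\delta^2$. Thus $F\ge2^{1-n}c/\delta^2$ by (3). This is false if $\delta^2=c_1/F$ with $c_1$ a sufficiently small constant.

For this $\delta$, the maximum of $\Phi$ lies on the diagonal. By (7),

$$
\|\phi\|_{L^\infty}\le\psi(0)/\theta\le C\delta^{-2}\le CF.\qquad\blacksquare
$$
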